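\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\FP}{\operatorname{FP}}

\begin{document}
\title{An induced finite products theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an induced version of Hindman's theorem: in any semigroup, the property of a finite tuple of sets of realizing every pattern of finite products is partition regular. In particular there is a set $X\subset\N$ such that, for every finite coloring of $\N$ and every family $\mathcal A$ of nonempty finite sets of indices, some infinite sequence has its sums over the members of $\mathcal A$ monochromatic and inside $X$, and its other finite sums monochromatic and outside $X$. It follows that the partition theorem which a copy of a finite semigroup in $\beta\N$ would provide holds for every finite semigroup, including the nontrivial finite groups, which have no such copies.
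\end{abstract}

\maketitle

\section{Introduction}\label{Section: introduction}

Let $S$ be a semigroup, and let $\F$ be the set of nonempty finite subsets of $\omega$. For a sequence $\vec x=(x_n)_{n\in\omega}$ in $S$ and $a\in\F$ we write
\[
x_a=\prod_{n\in a}x_n ,
\]
with the factors in increasing order of indices. A subset of $S$ is an \emph{IP-set} if it contains $\FP(\vec x)=\{x_a:a\in\F\}$ for some $\vec x$. In the additive semigroup $\N$ of positive integers, $x_a$ is of course a sum. Hindman's theorem \cite{Hindman} says that every finite partition of an IP-set has a cell that is an IP-set. The proof of Galvin and Glazer derives it from an equation: the IP-sets are exactly the members of the ultrafilters $p\in\beta S$ such that $pp=p$. We refer to \cite{HS} for this and for the basic algebra of $\beta S$.

The correspondence between finite products and equations in $\beta S$ has been studied in both directions. Fern\'andez Bret\'on and Lupini \cite{FL} showed that on a large class of semigroups an ultrafilter with a basis of sets $\FP(\vec x)$ must be idempotent, and conjectured that this is always so. In the other direction, each finite subsemigroup of $\beta\N$ gives a partition theorem in which different finite sums are sent to different prescribed sets. Zelenyuk \cite{Z2,Z3,Z4} obtained several such theorems by constructing finite subsemigroups that do not consist of idempotents. For instance, one can prescribe the set containing $x_a$ as a function of $\min\{|a|,m\}$. This method cannot reach the pattern given by the parity of $|a|$, because $\beta\N$ has no nontrivial finite subgroups \cite{Z1}.

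This paper concerns the second direction, and does not address the conjecture of \cite{FL}. We show that the partition theorem holds for \emph{every} pattern, whether or not there is an equation behind it. Throughout, $k$ is a positive integer, identified with $\{0,\dots,k-1\}$.

\begin{definition}\label{Definition: universal}
A tuple $(A_i)_{i\in k}$ of subsets of $S$ is \emph{universal} if for every function $f:\F\to k$ there is a sequence $\vec x$ in $S$ such that $x_a\in A_{f(a)}$ for all $a\in\F$.
\end{definition}

\begin{theorem}\label{Theorem: main}
Let $(A_i)_{i\in k}$ be a universal tuple in a semigroup $S$. If each $A_i$ is partitioned into finitely many cells, then one can choose a cell $B_i$ of each $A_i$ so that $(B_i)_{i\in k}$ is universal.
\end{theorem}

The case $k=1$ is Hindman's theorem. Universal tuples of disjoint sets are plentiful. Call a partition $(X_i)_{i\in k}$ of $\N$ \emph{disjunctive} if for all $i_1,\dots,i_m\in k$ there is $n\in\N$ such that $n+j\in X_{i_j}$ for $1\le j\le m$. One gets such a partition by listing all finite words over $k$ one after another, and a uniformly random partition is disjunctive almost surely.

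\begin{theorem}\label{Theorem: integers}
Let $(X_i)_{i\in k}$ be a disjunctive partition of $\N$. For every finite coloring of $\N$ there are monochromatic sets $B_i\subset X_i$ such that $(B_i)_{i\in k}$ is universal.
\end{theorem}

For $k=2$ this is the statement in the abstract. It is an \emph{induced} Ramsey theorem: the sequence $\vec x$ reproduces a given family $\mathcal A\subset\F$ exactly, in the sense that $x_a\in X_1$ if and only if $a\in\mathcal A$. Induced theorems for finite configurations are classical. See \cite{Spencer} for arithmetic progressions and \cite{DRV,Promel} for combinatorial cubes. They do not always have infinite versions, and the induced Ramsey theorem for edge colorings fails among countable graphs \cite{EHP}. To our knowledge Theorem \ref{Theorem: integers} is new even for the family of sets of odd size.

The proofs replace the idempotent ultrafilter by a closed set of ultrafilters. Given $Y\subset\beta S$, say that $A\subset S$ is \emph{$Y$-large} if it belongs to some element of $Y$. As usual $s^{-1}B=\{t\in S:st\in B\}$.

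\begin{definition}\label{Definition: mixing}
A nonempty closed set $Y\subset\beta S$ is \emph{mixing} if, for any two $Y$-large sets $A$ and $B$, the set
\[
R(A,B)=\{s\in S: A\cap s^{-1}B\text{ is $Y$-large}\}
\]
belongs to every element of $Y$.
\end{definition}

A singleton $\{p\}$ is mixing precisely when $p$ is idempotent. The characterization of IP-sets recalled above extends as follows.

\begin{theorem}\label{Theorem: characterization}
A tuple $(A_i)_{i\in k}$ of subsets of a semigroup $S$ is universal if and only if there is a mixing set $Y\subset\beta S$ such that every $A_i$ is $Y$-large.
\end{theorem}

One of the cells of a finite partition of a $Y$-large set is $Y$-large. Hence Theorem \ref{Theorem: main} follows from Theorem \ref{Theorem: characterization}. The easy half of the latter is an adaptation of the Galvin--Glazer argument, which we give now.

\begin{lemma}\label{Lemma: GG}
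If $Y\subset\beta S$ is mixing and the sets $B_i$, for $i\in k$, are $Y$-large, then $(B_i)_{i\in k}$ is universal.
\end{lemma}

\begin{proof}
Fix $f:\F\to k$. Once $x_0,\dots,x_{n-1}$ have been chosen, put, for each function $v$ from the power set of $n$ to $k$,
\[
U_v=\bigcap_{a\subset n}x_a^{-1}B_{v(a)},
\]
where $x_\varnothing^{-1}B$ means $B$. We choose the terms recursively so that all the sets $U_v$ are $Y$-large. For $n=0$ this is the hypothesis.

At stage $n$, define $w(a)=f(a\cup\{n\})$ for $a\subset n$, and take $p\in Y$ with $U_w\in p$. The finite intersection
\[
U_w\cap\bigcap_{v,v'}R(U_v,U_{v'})
\]
belongs to $p$. Let $x_n$ be any of its elements. Since $x_n\in U_w$, we have $x_a\in B_{f(a)}$ whenever $\max(a)=n$. Each of the sets to be considered at stage $n+1$ has the form $U_v\cap x_n^{-1}U_{v'}$, and so is $Y$-large.
\end{proof}

The real task is to find mixing sets with more than one point, and here we use tools from topological dynamics. The circle operation and the $\tau$-topology are standard in the theory of minimal flows \cite{Glasner-book}. The group $F$ of Section \ref{Section: irreducible} is modelled on the group at the top of the tower of Ellis, Glasner, and Shapiro \cite{EGS}. The weak mixing of fibers studied in \cite{Glasner}, the weakly mixing subsets of \cite{BH}, and the independence along IP-sets of \cite{HLY} are the closest relatives of Definition \ref{Definition: mixing}. The feature we need beyond these notions is that the mixing times can be found in any prescribed $Y$-large set. This is what controls the products $x_a$ themselves, rather than a translate of them. Apart from basic facts about $\beta\N$, the only result we quote in the proofs is the existence of a topologically mixing minimal subshift.

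In Section \ref{Section: circle} we collect the properties of the circle operation. In Section \ref{Section: irreducible} we associate a mixing set with each minimal idempotent of $\beta\N$. In Section \ref{Section: disjunctive} we show that for a suitable idempotent this set meets the closures of all the cells of a given disjunctive partition, which proves Theorem \ref{Theorem: integers}. Section \ref{Section: main} completes the proofs of Theorems \ref{Theorem: characterization} and \ref{Theorem: main}. Section \ref{Section: finite} contains the application to finite semigroups and some limits of the results.

\section{The circle operation}\label{Section: circle}

In this section and the next two we work in $(\beta\N,+)$. Recall that $B\in p+q$ if and only if $\{n:-n+B\in q\}\in p$. The maps $p\mapsto p+q$, for $q\in\beta\N$, and $p\mapsto n+p=p+n$, for $n\in\N$, are continuous. A bar always denotes closure in the usual topology of $\beta\N$.

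For $p\in\beta\N$ and $W\subset\beta\N$ define the closed set
\[
p\circ W=\bigcap_{V\in p}\overline{V+W}.
\]
For $B\subset\N$ let $D(W,B)=\{n\in\N:(n+W)\cap\overline B\ne\varnothing\}$. A set belongs to $p$ exactly when it meets every member of $p$. Therefore
\begin{equation}\label{Equation: circle}
q\in p\circ W\quad\Longleftrightarrow\quad D(W,B)\in p\ \text{ for every }B\in q .
\end{equation}

\begin{lemma}\label{Lemma: circle}
Let $p,p',q\in\beta\N$ and $W,W'\subset\beta\N$.
\begin{enumerate}
\item $p+W\subset p\circ W=p\circ\overline W$.
\item $p\circ(W\cup W')=(p\circ W)\cup(p\circ W')$.
\item $p\circ(p'\circ W)\subset(p+p')\circ W$.
\item $(p\circ W)+q\subset p\circ(W+q)$.
\item The set $\{r\in\beta\N:q\in r\circ W\}$ is closed.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (4) follow from the continuity properties recalled above, and (5) is immediate from \eqref{Equation: circle}.

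In (2) one inclusion is clear. If $q$ lies in neither $p\circ W$ nor $p\circ W'$, take $B,B'\in q$ with $D(W,B)\notin p$ and $D(W',B')\notin p$. The union of these two sets contains $D(W\cup W',B\cap B')$, which is therefore not in $p$.

For (3) let $q\in p\circ(p'\circ W)$ and $B\in q$. The set $D(p'\circ W,B)$ belongs to $p$. For each $n$ in this set, some element of $p'\circ W$ contains $-n+B$, whence
\[
-n+D(W,B)=D(W,-n+B)\in p' .
\]
Thus $D(W,B)\in p+p'$.
\end{proof}

Every left ideal of $\beta\N$ contains a minimal left ideal. A minimal left ideal $L$ is closed and contains an idempotent $u$. Moreover $y+u=y$ for all $y\in L$, and $\Gamma=u+L$ is a group with identity $u$; see \cite[Chapters 1 and 2]{HS}. Fix such $L$, $u$, and $\Gamma$. We denote the inverse of $\gamma$ in $\Gamma$ by $\gamma^{-1}$.

By parts (1)--(3) of Lemma \ref{Lemma: circle}, the map
\[
C\mapsto\Gamma\cap(u\circ C)\qquad(C\subset\Gamma)
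\]
is the closure operator of a topology on $\Gamma$, called the \emph{$\tau$-topology}. By part (3), the set $\Gamma\cap(u\circ W)$ is $\tau$-closed for every $W\subset\beta\N$.

\begin{lemma}\label{Lemma: translations}
The left and right translations of $\Gamma$ are $\tau$-homeomorphisms.
\end{lemma}

\begin{proof}
Since $\Gamma$ is a group it suffices to check continuity. For right translations this is Lemma \ref{Lemma: circle}(4). For $\gamma\in\Gamma$ and $C\subset\Gamma$ we have $C\subset\gamma^{-1}\circ(\gamma+C)$, and so
\[
\gamma+(u\circ C)\subset\gamma\circ C\subset\gamma\circ\bigl(\gamma^{-1}\circ(\gamma+C)\bigr)\subset u\circ(\gamma+C).
\]
This is the continuity of left translation by $\gamma$.
\end{proof}

\section{Irreducible sets}\label{Section: irreducible}

A nonempty set $C\subset\Gamma$ is \emph{irreducible} if, whenever it is covered by two $\tau$-closed sets, it is contained in one of them. The same then holds for any finite cover by $\tau$-closed sets. Singletons are irreducible, and so are the $\tau$-closure and the translates of an irreducible set. The next lemma is proved in the same way as the corresponding fact about the identity component of an algebraic group.

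\begin{lemma}\label{Lemma: component}
There is a largest irreducible subset $F$ of $\Gamma$ containing $u$, and it is a $\tau$-closed subgroup.
\end{lemma}

\begin{proof}
We first show that $C+C'$ is irreducible when $C$ and $C'$ are. Suppose that $C+C'\subset K_0\cup K_1$, where $K_0$ and $K_1$ are $\tau$-closed. By Lemma \ref{Lemma: translations} the sets
\[
K_j'=\{\gamma\in\Gamma:C+\gamma\subset K_j\}\qquad(j=0,1)
\]
are $\tau$-closed. They cover $C'$, because every translate of $C$ is irreducible. Hence $C'\subset K_j'$ for some $j$, that is, $C+C'\subset K_j$.

If $u\in C\cap C'$, then $C\cup C'\subset C+C'$. So the irreducible sets containing $u$ form a directed family, and its union $F$ is irreducible. The $\tau$-closure of $F$, the set $F+F$, and the sets $\gamma^{-1}+F$ for $\gamma\in F$ are all irreducible and contain $u$. They are therefore contained in $F$.
\end{proof}

\begin{proposition}\label{Proposition: mixing}
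There is a mixing set $Y\subset\overline F$ such that $Y+F\subset Y$.
\end{proposition}

\begin{proof}
We have $\overline F\subset L$ and $\overline F+F\subset\overline F$. By compactness and Zorn's lemma there is a set $Y$ that is minimal among the nonempty closed subsets of $\overline F$ satisfying $Y+F\subset Y$.

Let $y\in Y$. Then $u+y\in\Gamma\cap(u\circ\overline F)=\Gamma\cap(u\circ F)=F$. Since $F$ is a group,
\begin{equation}\label{Equation: dense}
F=u+y+F\subset u+Y\subset u\circ Y .
\end{equation}

Now fix a $Y$-large set $A$ and put $W=Y\cap\overline A$. The set
\[
Y'=\{y\in Y:y+\gamma\notin\overline A\text{ for all }\gamma\in F\}
\]
is closed and satisfies $Y'+F\subset Y'$. It is disjoint from the nonempty set $W$, so it is empty by the minimality of $Y$. By compactness there are $\gamma_1,\dots,\gamma_m\in F$ such that every $y\in Y$ has $y+\gamma_j\in W$ for some $j$. As $y=y+\gamma_j+\gamma_j^{-1}$, this gives
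\[
Y\subset\bigcup_{j=1}^m(W+\gamma_j^{-1}).
\]
By \eqref{Equation: dense} and Lemma \ref{Lemma: circle}(2), the $\tau$-closed sets $\Gamma\cap\bigl(u\circ(W+\gamma_j^{-1})\bigr)$ cover $F$. Since $F$ is irreducible, one of them contains $F$. For the corresponding $j$, Lemma \ref{Lemma: circle}(4) yields
\[
F=F+\gamma_j\subset u\circ(W+\gamma_j^{-1}+\gamma_j)=u\circ W .
\]
Consequently, for every $\gamma\in F$,
\[
F=\gamma+F\subset\gamma\circ(u\circ W)\subset\gamma\circ W .
\]
By Lemma \ref{Lemma: circle}(5) we get $F\subset p\circ W$ for every $p\in\overline F$. The set $p\circ W$ is closed, so
\[
Y\subset p\circ W\qquad\text{for every }p\in Y .
\]

Finally let $B$ be $Y$-large, say $B\in q\in Y$, and let $p\in Y$. Then $q\in p\circ W$, and \eqref{Equation: circle} shows that $D(W,B)\in p$. But $n\in D(W,B)$ means that some element of $Y$ contains both $A$ and $-n+B$. Thus $D(W,B)=R(A,B)$, and $Y$ is mixing.
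\end{proof}

\section{Disjunctive partitions}\label{Section: disjunctive}

So far nothing prevents $F$ from being trivial. The goal of this section is the following statement.

\begin{proposition}\label{Proposition: disjunctive}
For every disjunctive partition $(X_i)_{i\in k}$ of $\N$ there is a mixing set $Y\subset\beta\N$ such that every $X_i$ is $Y$-large.
\end{proposition}

Let $T$ be the shift on the compact space $k^\omega$. For $p\in\beta\N$ and $\xi\in k^\omega$, let $p\xi$ be the limit of $T^n\xi$ along $p$. The map $p\mapsto p\xi$ is continuous, and $(p+q)\xi=p(q\xi)$. Define $\eta\in k^\omega$ by $\eta(0)=0$ and $\eta(n)=i$ for $n\in X_i$. Then
\begin{equation}\label{Equation: code}
X_i\in p\quad\Longleftrightarrow\quad(p\eta)(0)=i .
\end{equation}
Since the partition is disjunctive, $\{T^n\eta:n\in\N\}$ is dense, and so $(\beta\N)\eta=k^\omega$.

We use a closed set $Z\subset k^\omega$ with $T[Z]\subset Z$ and the following properties.
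\begin{enumerate}
\item[(a)] Every nonempty $T$-invariant subset of $Z$ is dense in $Z$.
\item[(b)] If $O$ and $O'$ are nonempty open subsets of $Z$, then $O\cap T^{-n}[O']\ne\varnothing$ for all sufficiently large $n$.
\item[(c)] For each $i\in k$ there is $\xi\in Z$ with $\xi(0)=i$.
\end{enumerate}
There is an infinite subshift that is minimal and topologically mixing \cite{Petersen}. Divide it into $k$ nonempty clopen pieces, and let $Z$ be the set of forward itineraries of its points through these pieces. Minimality and mixing pass to factors, so (a)--(c) hold. Note that $pZ$ is a dense subset of $Z$ for every $p\in\beta\N$. This follows from (a), because $T(p\xi)=p(T\xi)$.

Choose $q\in\beta\N$ with $q\eta\in Z$, and a minimal left ideal $L\subset\beta\N+q$. The set $L\eta$ is a nonempty closed invariant subset of $Z$, so $L\eta=Z$. Let $u\in L$ be an idempotent, and let $\Gamma$ and $F$ be as in the previous sections. Then $\Gamma\eta=uZ$.

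\begin{lemma}\label{Lemma: lift}
There is an irreducible set $C\subset\Gamma$ such that $C\eta=uZ$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the family of closed sets $P\subset L$ such that $u\circ P\subset P$ and $P\eta=Z$. It contains $L$, and by compactness it is closed under intersections of chains. Take a minimal element $P$ of $\mathcal P$, and put $C=P\cap\Gamma$. Since $u+P\subset C\subset\Gamma$, we have $C\eta=uZ$.

Suppose that $C\subset K_0\cup K_1$, where $K_0$ and $K_1$ are $\tau$-closed. As $C\eta$ is dense in $Z$, there is $j$ such that, with $W=C\cap K_j$, the closure of $W\eta$ contains a nonempty open subset $O$ of $Z$. We claim that $u\circ W\in\mathcal P$.

The set $u\circ W$ is a closed subset of $P$, and $u\circ(u\circ W)\subset u\circ W$. It remains to see that $(u\circ W)\eta=Z$. Let $V\in u$, and let $O'$ be a nonempty open subset of $Z$. Since $u$ is idempotent it is nonprincipal, so $V$ is infinite. By (b) there is $n\in V$ such that $O\cap T^{-n}[O']$ is nonempty. This open subset of $O$ meets $W\eta$, and therefore $(n+W)\eta$ meets $O'$. It follows that the compact set $(\overline{V+W})\eta$ is all of $Z$. For each $\xi\in Z$, the sets
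\[
\{y\in\overline{V+W}:y\eta=\xi\}\qquad(V\in u)
\]
thus form a downward directed family of nonempty closed sets. Any point of their intersection lies in $u\circ W$ and maps $\eta$ to $\xi$. This proves the claim.

By minimality $u\circ W=P$. Hence $C=\Gamma\cap(u\circ W)$ is the $\tau$-closure of $W$, and so it is contained in $K_j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Proposition: disjunctive}]
Take $C$ as in Lemma \ref{Lemma: lift}. Since $u\eta\in\Gamma\eta=C\eta$, there is $\gamma\in C$ with $\gamma\eta=u\eta$. Then
\[
\gamma^{-1}\eta=\gamma^{-1}(u\eta)=\gamma^{-1}(\gamma\eta)=u\eta ,
\]
so $(C+\gamma^{-1})\eta=(C+u)\eta=uZ$. The set $C+\gamma^{-1}$ is irreducible and contains $u$, so it is contained in $F$. Therefore $F\eta=uZ$.

Let $Y$ be given by Proposition \ref{Proposition: mixing}, and pick $y\in Y$. Then
\[
Y\eta\supset(y+F)\eta=(y+u)Z=yZ ,
\]
and $yZ$ is dense in $Z$. By (c), for each $i\in k$ there is $p\in Y$ with $(p\eta)(0)=i$. By \eqref{Equation: code} this means that $X_i$ is $Y$-large.
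\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem: integers}]
Take $Y$ as in Proposition \ref{Proposition: disjunctive}. For each $i$, the intersection $B_i$ of $X_i$ with some color class is $Y$-large. Now apply Lemma \ref{Lemma: GG}.
\end{proof}

\section{The main theorem}\label{Section: main}

We pass from $\N$ to an arbitrary semigroup by means of binary expansions.

\begin{lemma}\label{Lemma: divisible}
If $Y\subset\beta\N$ is mixing, then $m\N\in p$ for all $p\in Y$ and $m\in\N$.
\end{lemma}

\begin{proof}
Let $A$ be the residue class modulo $m$ that belongs to $p$. Then $R(A,A)\in p$ and $R(A,A)\subset m\N$.
\end{proof}

Given a sequence $\vec x$ in a semigroup $S$, define $h_{\vec x}:\N\to S$ by
\[
h_{\vec x}\Bigl(\sum_{n\in a}2^n\Bigr)=x_a\qquad(a\in\F).
\]

\begin{lemma}\label{Lemma: image}
The image of a mixing subset of $\beta\N$ under the continuous extension of $h_{\vec x}$ is a mixing subset of $\beta S$.
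\end{lemma}

\begin{proof}
Write $h=h_{\vec x}$. Let $Y\subset\beta\N$ be mixing, and let $Y'$ be its image, a nonempty closed subset of $\beta S$. A set $A\subset S$ is $Y'$-large if and only if $h^{-1}[A]$ is $Y$-large.

Suppose that $A$ and $B$ are $Y'$-large, and let $m\in R(h^{-1}[A],h^{-1}[B])$. Choose $t$ with $2^t>m$. By Lemma \ref{Lemma: divisible} the set
\[
h^{-1}[A]\cap(-m+h^{-1}[B])\cap2^t\N
\]
is $Y$-large. Each element $n$ of this set satisfies $h(m+n)=h(m)h(n)$, and hence $h(n)\in A\cap h(m)^{-1}B$. So $h(m)\in R(A,B)$. We have shown that $h^{-1}[R(A,B)]$ contains $R(h^{-1}[A],h^{-1}[B])$, and therefore belongs to every element of $Y$. Thus $R(A,B)$ belongs to every element of $Y'$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Theorem: characterization} and \ref{Theorem: main}]
One implication of Theorem \ref{Theorem: characterization} is Lemma \ref{Lemma: GG}. For the other, let $(A_i)_{i\in k}$ be universal. Fix a disjunctive partition $(X_i)_{i\in k}$ of $\N$, and define $f:\F\to k$ by
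\[
f(a)=i\quad\Longleftrightarrow\quad\sum_{n\in a}2^n\in X_i .
\]
There is a sequence $\vec x$ in $S$ with $x_a\in A_{f(a)}$ for all $a\in\F$. In other words, $h_{\vec x}[X_i]\subset A_i$ for all $i\in k$. Take $Y$ as in Proposition \ref{Proposition: disjunctive}. Its image $Y'$ in $\beta S$ is mixing by Lemma \ref{Lemma: image}, and every $A_i$ is $Y'$-large. This proves Theorem \ref{Theorem: characterization}.

If each $A_i$ is partitioned into finitely many cells, then some cell $B_i$ of $A_i$ is $Y'$-large. The tuple $(B_i)_{i\in k}$ is universal by Lemma \ref{Lemma: GG}. This proves Theorem \ref{Theorem: main}.
\end{proof}

\begin{remark}
Suppose that $S$ has a sequence $\vec x$ for which the map $a\mapsto x_a$ is injective. Then the sets $h_{\vec x}[X_i]$ are pairwise disjoint, and they form a universal tuple by Proposition \ref{Proposition: disjunctive} and Lemmas \ref{Lemma: image} and \ref{Lemma: GG}. So $S$ has a partition satisfying the conclusion of Theorem \ref{Theorem: integers}. This applies to all free semigroups and all infinite groups.
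\end{remark}

\section{Finite semigroups}\label{Section: finite}

Suppose that $\{p_t:t\in M\}$ is an isomorphic copy in $\beta\N$ of a finite semigroup $M$. The Galvin--Glazer argument then gives the conclusion of the next corollary for any partition with $X_t\in p_t$. This is how partition theorems are obtained in \cite{Z2,Z3,Z4}. It turns out that the conclusion requires no hypothesis on $M$.

\begin{corollary}\label{Corollary: semigroups}
Let $M$ be a finite semigroup, and let $(X_t)_{t\in M}$ be a disjunctive partition of $\N$. For every finite coloring of $\N$ there are monochromatic sets $B_t\subset X_t$ and numbers $x_{n,t}\in\N$, for $n\in\omega$ and $t\in M$, such that
\[
x_{n_1,t_1}+\dots+x_{n_r,t_r}\in B_{t_1\cdots t_r}
\]
whenever $r\ge1$, $n_1<\dots<n_r$, and $t_1,\dots,t_r\in M$.
\end{corollary}

\begin{proof}
Fix a linear order on $M$. The lexicographic order on $\omega\times M$ has type $\omega$, so we may use $\omega\times M$ as the set of indices. For a nonempty finite set $a$ of indices, let $f(a)$ be the product in $M$ of the second coordinates of the elements of $a$, taken in increasing order. Apply Theorem \ref{Theorem: integers} with this $f$.
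\end{proof}

For $M=\mathbb Z/m\mathbb Z$ we obtain in particular a sequence whose sums of $r$ terms lie in a monochromatic subset of $X_{r\bmod m}$ depending only on $r\bmod m$. When $m>1$ there is no copy of $M$ in $\beta\N$, by \cite{Z1}. Thus the theorem on the triviality of finite subgroups of $\beta\N$ does not rule out the partition theorem that such a subgroup would give. Periodicity plays no role here either.

\begin{corollary}
Let $(X_0,X_1)$ be a disjunctive partition of $\N$, and let $\Lambda\subset\N$. For every finite coloring of $\N$ there is a sequence $\vec x$ in $\N$ such that the sums $x_a$ with $|a|\in\Lambda$ are monochromatic and lie in $X_1$, while those with $|a|\notin\Lambda$ are monochromatic and lie in $X_0$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{Theorem: integers} with $f(a)=1$ if $|a|\in\Lambda$, and $f(a)=0$ otherwise.
\end{proof}

We conclude with two limits of the results.

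\begin{remark}
Theorem \ref{Theorem: main} does not extend to infinite tuples. The tuple $(A_i)_{i\in\omega}$ with $A_i=\N$ realizes every $f:\F\to\omega$. Partition $A_i$ into residue classes modulo $i+1$, let $B_i$ be any cell, and consider $f(a)=\max(a)$. A sequence realizing $f$ in $(B_i)_{i\in\omega}$ would have both $x_n$ and $x_0+x_n$ in $B_n$ for all $n\ge1$. Then $x_0$ would be divisible by every positive integer.
\end{remark}

\begin{remark}
The very strongly productive ultrafilters of \cite[Section 6]{FL} belong to no mixing set with more than one point. Indeed, let $S$ be the free semigroup on countably many generators. Such an ultrafilter $p$ has a basis of sets $A=\FP(\vec x)$, where $\vec x$ is a product subsystem of the sequence of generators. Different terms of $\vec x$ have no letter in common, so $v\in A$ and $wv\in A$ imply $w\in A$. Hence the pair $(A,S\setminus A)$ is not universal. If a mixing set contained $p$ and some $q\ne p$, we could choose such a set $A\in p$ with $A\notin q$, contradicting Lemma \ref{Lemma: GG}.
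\end{remark}

\end{document}
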